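# The Erdős–Tuza problem on balanced colorings: all cliques, and the threshold v log v

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős and Tuza asked whether every graph $F$ with $\ell$ edges has a rainbow copy in every completely balanced $\ell$-coloring of a large complete graph. We prove the conjecture of Axenovich and Clemen that the answer is negative for every clique $K_q$ with $q\ge4$. Our colorings exist for every order of the host graph that divisibility allows. We show that a rainbow $K_q$ can still be avoided with $\Theta(q^3/\log q)$ colors, which is the best possible order. Finally, we prove that the largest number of edges in a $v$-vertex graph for which the answer is positive is $v\log v+O(v\log\log v)$.

## 1. Introduction

All colorings are edge-colorings, and logarithms are natural. A subgraph is *rainbow* if its edges have distinct colors. An $\ell$-coloring of $K_n$ is *balanced* if every vertex meets exactly $t=(n-1)/\ell\ge1$ edges of each color. This forces $nt$ to be even. Accordingly, we call $n$ *$\ell$-admissible* if $n=\ell t+1$ for a positive integer $t$ that is even whenever $\ell$ is even.

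Call a graph $F$ with $\ell$ edges *unavoidable* if every balanced $\ell$-coloring of every sufficiently large complete graph contains a rainbow copy of $F$. Otherwise call it *avoidable*. Erdős and Tuza [7] asked whether every graph is unavoidable; see also [6]. They asked a similar second question with $\ell+1$ colors.

### Previous results

Erdős and Tuza [7] showed that $K_3$ and $C_4$ are unavoidable. Axenovich and Clemen [2] found the first avoidable graphs, and conjectured that $K_q$ is avoidable for every $q\ge4$. They proved this in two cases:

- when $q\ge10$ and $q\equiv2,3\pmod 4$ (they also announced $q=6,7$ without proof);
- when $\mathbb Z_{q^2-q+1}$ has no perfect difference set.

Using a theorem of Peluse [9], they deduced their main result: $K_q$ is avoidable for at least $N-(1+o(1))N/\log N$ values $q\le N$. (The arXiv version states an equality; the proof gives this lower bound.) They also answered the second question negatively for $K_q$ with $q\ge8$ and $q\equiv0,1\pmod4$.

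Clemen and Wagner [5] then settled $q=4$. By computer search they found a balanced 6-coloring of $K_{13}$ with no rainbow $K_4$.

These results leave infinitely many cliques open, including $q=5,8,9,12,17$ and every $q=p+1$ with $p\ge 7$ a prime congruent to $3$ modulo $4$. In the known cases, the orders of the host graphs are powers of the order of a base coloring.

### New results

Our first theorem proves the conjecture, for all possible host orders.

**Theorem 1.** *Let $q\ge4$ and $\ell=\binom q2$. For every $\ell$-admissible $n$ there is a balanced $\ell$-coloring of $K_n$ with no rainbow $K_q$. For $q\ge8$ the same holds with $\ell=\binom q2+1$.*

Thus $K_q$ is avoidable for all $N-3$ values $4\le q\le N$. For large $q$, many more colors can be used.

**Theorem 2.** *Let $0<\varepsilon<1$ and let $q$ be sufficiently large. For every positive integer*
$$\ell\le(1-\varepsilon)\frac{q^3}{16\log q}$$
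*there are balanced $\ell$-colorings of arbitrarily large complete graphs with no rainbow $K_q$.*

The constructions in [2] reach only $(1+o(1))q^2$ colors. Theorem 2 is sharp up to the constant factor. Indeed, Alon, Jiang, Miller and Pritikin [1] proved that, for an absolute constant $C$, a coloring of $K_n$ with at most $t$ edges of each color at each vertex contains a rainbow $K_q$ whenever $n\ge Ctq^3/\log q$. Hence every balanced coloring with $\ell\ge Cq^3/\log q$ colors contains a rainbow $K_q$. A matching lower bound for such locally bounded colorings is also in [1]. Theorem 2 attains the same order under exact balance.

Our last theorem concerns arbitrary graphs. It determines asymptotically the largest size of an unavoidable graph.

**Theorem 3.** *Let $v$ be sufficiently large.*

*(a) Every graph with at most $v$ vertices and at least $v(\log v+3\log\log v)$ edges is avoidable.*

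*(b) Some connected bipartite graph with at most $v$ vertices and at least $v(\log v-8\log\log v)$ edges is unavoidable.*

In particular, almost all graphs are avoidable. The only outside result used in the proofs is the coloring of $K_{13}$ from [5], and it is needed only for $q=4$ in Theorem 1.

## 2. Blowing up all vertices but one

We replace the lexicographic product used in [2] with a version of the design-theoretic device of inflating around a point at infinity.

Let $c$ color the complete graph on $V$. Fix $z\in V$ and $m\ge1$. Extend $c$ by setting
$$c(x,x):=c(x,z)\qquad(x\ne z).\tag{1}$$
Let $V'=\{z\}\cup\big((V\setminus\{z\})\times[m]\big)$, and let $\pi:V'\to V$ be the natural projection. For distinct $a,b\in V'$ put
$$c^{(m)}(a,b)=c(\pi a,\pi b).$$

**Lemma 4.** *If $c$ is a balanced $\ell$-coloring of $K_{\ell t+1}$, then $c^{(m)}$ is a balanced $\ell$-coloring of $K_{\ell tm+1}$. If $q\ge3$ and $c$ has no rainbow $K_q$, then neither does $c^{(m)}$.*

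*Proof.* The vertex $z$ has degree $tm$ in each color. A vertex $(x,i)$ has degree $tm$ in each color other than $c(x,z)$. In the color $c(x,z)$ its degree is $(t-1)m+(m-1)+1=tm$.

Two vertices with the same projection send the same color to any third vertex. So a rainbow clique with at least three vertices projects injectively onto a rainbow clique of $c$. ∎

It therefore suffices to prove Theorem 1 for $n=\ell+1$ when $\ell$ is odd, and for $n=2\ell+1$ when $\ell$ is even.

## 3. Proof of Theorem 1

### 3.1. Sets with almost distinct sums

As in [2], rainbow cliques will give Sidon-type sets. We need a version of the standard difference count (compare [4]) that tolerates one exception.

For $A\subseteq\mathbb Z_r$, an *edge* of $A$ is a two-element subset $\{a,b\}$, and its sum is $a+b$. There is also a *loop* at each $a\in A$, whose sum is $2a$.

**Lemma 5.** *Let $r$ be odd and let $A\subseteq\mathbb Z_r$ have $k$ elements.*

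*(i) If the edges have distinct sums, then $r-1\ge k(k-3)$.*

*(ii) If the edges and loops together have distinct sums, then $r-1\ge k(k-1)$.*

*(iii) If the hypothesis of (i) holds after discarding at most one edge, then $r-1\ge k(k-3)-6$.*

*(iv) If the hypothesis of (ii) holds after discarding at most one edge, then $r-1\ge k(k-1)-4$.*

*Proof.* Let $T$ count the pairs consisting of a loop and an edge with equal sums. Let $Q$ count the unordered pairs of distinct edges with equal sums. For $g\ne0$, let $\rho(g)$ be the number of $(a,b)\in A^2$ with $a-b=g$.

Consider two distinct pairs $(a,b),(a',b')$ with $a-b=a'-b'\ne0$. Then $a+b'=a'+b$, and the sets $\{a,b'\}$ and $\{a',b\}$ are disjoint. They are not both singletons, since $r$ is odd. So we obtain a coincidence counted by $T$ or by $Q$.

Each coincidence counted by $T$ arises from two unordered pairs $\{(a,b),(a',b')\}$, and each one counted by $Q$ arises from four. Since $\rho\le1+\binom\rho2$ for every integer $\rho\ge0$,
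$$k(k-1)=\sum_{g\ne0}\rho(g)\le r-1+2T+4Q.$$

In case (i) we have $T\le k$ and $Q=0$. In case (ii), $T=Q=0$. In case (iii), the discarded edge has the same sum as at most one loop and at most one other edge, so $T\le k+1$ and $Q\le1$. In case (iv), $T+Q\le1$. Substituting gives the four bounds. ∎

### 3.2. An odd number of colors

Here we use the classical round-robin coloring, as in [2].

**Proposition 6.** *If $q\ge4$, $\ell$ is odd and $\ell\le q(q-3)$, then $K_{\ell+1}$ has a balanced $\ell$-coloring with no rainbow $K_q$.*

*Proof.* On $\mathbb Z_\ell\cup\{w\}$, give $xy$ the color $x+y$ and give $wx$ the color $2x$. Each vertex meets each color once.

A rainbow $K_q$ avoiding $w$ gives $\ell-1\ge q(q-3)$ by Lemma 5(i). One containing $w$ gives $\ell-1\ge(q-1)(q-2)$ by Lemma 5(ii). Both contradict the hypothesis. ∎

### 3.3. An even number of colors

We double the vertices of the round-robin coloring with $\ell-1$ colors. We then add one color and one vertex by recoloring along a rainbow matching, much as in the prolongation of a Latin square.

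**Proposition 7.** *If $q\ge5$, $\ell$ is even and $4\le\ell<(q-2)(q-3)$, then $K_{2\ell+1}$ has a balanced $\ell$-coloring with no rainbow $K_q$.*

*Proof.* Put $r=\ell-1$. Take vertices $x^-,x^+$ for each $x\in\mathbb Z_r$, and three more vertices $u,w,w'$. Use the colors $\mathbb Z_r\cup\{*\}$ as follows.

- The triangle $uww'$, all edges $x^-x^+$, and all edges $x^+(x+1)^-$ have color $*$.
- Every other edge between $\{x^-,x^+\}$ and $\{y^-,y^+\}$ has color $x+y$.
- The four edges between $\{w,w'\}$ and $\{x^-,x^+\}$ have color $2x$.
- The edge $ux^+$ has color $2x+1$, and $ux^-$ has color $2x-1$.

*The coloring is balanced.* Every vertex meets two edges of color $*$. The vertex $x^+$ is joined

- in color $2x$ to $w$ and $w'$;
- in color $2x+1$ to $u$ and $(x+1)^+$;
- in color $x+y$ to $y^-$ and $y^+$, for each $y\notin\{x,x+1\}$.

The check for $x^-$ is symmetric. Since $r$ is odd, each of $2x$, $2x+1$ and $2x-1$ runs once through $\mathbb Z_r$ as $x$ does. Hence $u,w,w'$ also meet each color twice.

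*There is no rainbow $K_q$.* Suppose that $S$ is the vertex set of one. It contains at most one of $w,w'$, because these two send the same color to every other vertex.

Nor does $S$ contain both $x^-$ and $x^+$. The only other vertices that see these two in different colors are $u$, $(x+1)^-$ and $(x-1)^+$. Either of the last two would create a second edge of color $*$, so we would have $|S|\le3$.

Thus forgetting signs maps $S\setminus\{u,w,w'\}$ injectively onto a set $A\subseteq\mathbb Z_r$. Each edge inside $S\setminus\{u,w,w'\}$ is colored by its sum, except for at most one edge $x^+(x+1)^-$ of color $*$. If $u\in S$ there is no exception, because $u$ sees both ends of such an edge in color $2x+1$. If $w$ or $w'$ lies in $S$, its edges supply the loop sums of $A$. Lemma 5 now gives the following bounds.

| $u\in S$ | $w$ or $w'$ in $S$ | size of $A$ | case | lower bound on $r-1$ |
|---|---|---|---|---|
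| yes | no | $q-1$ | (i) | $q^2-5q+4$ |
| yes | yes | $q-2$ | (ii) | $q^2-5q+6$ |
| no | no | $q$ | (iii) | $q^2-3q-6$ |
| no | yes | $q-1$ | (iv) | $q^2-3q-2$ |

For $q\ge5$, every bound is at least $q^2-5q+4$. Hence $\ell=r+1\ge(q-2)(q-3)$, a contradiction. ∎

### 3.4. The clique $K_5$

This case needs a parity argument.

**Proposition 8.** *There is a balanced 10-coloring of $K_{21}$ with no rainbow $K_5$.*

*Proof.* Take a vertex $\infty$ and disjoint sets $H_i=\{a_i,a_i',b_i,b_i'\}$ for $i\in\mathbb Z_5$. Define $\beta$, with values in $\mathbb Z_2$, to be $1$ on all the vertices $b_i,b_i'$ and $0$ on all other vertices. The colors are the elements of $\mathbb Z_5\times\mathbb Z_2$.

For $x\in H_i$ and $y\in H_j$ with $i\ne j$, give $xy$ the color $(i+j,\beta(x)+\beta(y))$. On $H_i\cup\{\infty\}$, give the 5-cycle $\infty\,a_i\,b_i\,b_i'\,a_i'$ the color $(2i,0)$, and give the complementary 5-cycle the color $(2i,1)$. Every vertex meets every color twice. Note that for $x\in H_i$ the edge $\infty x$ has color $(2i,\beta(\infty)+\beta(x))$.

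Suppose that $S$ spans a rainbow $K_5$. Then each of the ten colors occurs exactly once on $S$. So each first coordinate occurs exactly twice, and the second coordinates sum to $1$ in $\mathbb Z_2$.

If $S$ meets every $H_i$ at most once, each edge $xy$ in $S$ has second coordinate $\beta(x)+\beta(y)$. These sum to $4\sum_{x\in S}\beta(x)=0$, a contradiction.

Otherwise $S$ contains two vertices $x,x'$ of some $H_i$. It contains no third vertex of $H_i\cup\{\infty\}$, as three edges would then have first coordinate $2i$. It contains no two vertices of another $H_j$, as four edges would then have first coordinate $i+j$.

The other three vertices of $S$ therefore lie in distinct sets $H_j,H_k,H_h$. Their six edges to $x,x'$ exhaust three of the five first coordinates. But the triangle they span has three distinct first coordinates $j+k$, $j+h$, $k+h$, and only two remain. This is again a contradiction. ∎

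*Proof of Theorem 1.* By Lemma 4 it suffices to treat the least admissible $n$.

- For $q=4$, use the coloring of $K_{13}$ from [5].
- For $q=5$, use Proposition 8.
- For $q=6,7$, use Proposition 6, since $15\le18$ and $21\le28$.
- For $q\ge8$ we have $\binom q2+1<(q-2)(q-3)<q(q-3)$. So Propositions 6 and 7 cover both $\ell=\binom q2$ and $\ell=\binom q2+1$. ∎

## 4. Merging colors at random

We start from the difference coloring used in [2], with $k$ times too many colors, and merge the colors at random in groups of $k$. This preserves exact balance. The first-moment argument is in the spirit of Babai's random anti-Ramsey construction [3].

**Proposition 9.** *Let $F$ have at most $v$ vertices and exactly $h$ edges. Let $\ell\ge h$ and $k\ge2$ be integers, and put*
$$N=2k\ell+1,\qquad P=\prod_{i=0}^{h-1}\frac{k(\ell-i)}{k\ell-i}.$$
*If $N^vP<1$, then for every $m\ge1$ there is a balanced $\ell$-coloring of $K_{2k\ell m+1}$ with no rainbow $F$. When $F=K_q$ with $q\ge3$, it suffices that $\binom NqP<1$.*

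*Proof.* For distinct $x,y\in\mathbb Z_N$, let $c_0(x,y)=\{x-y,\,y-x\}$. This coloring has $k\ell$ colors, and every vertex meets each of them twice. Choose a uniformly random bijection from these colors to $[\ell]\times[k]$, and let $f$ be its first coordinate. Then $c=f\circ c_0$ is a balanced $\ell$-coloring.

Any $h$ distinct colors of $c_0$ receive distinct $f$-values with probability exactly $P$. Indeed, suppose the first $i$ have distinct values. The next one is sent to a uniform element among the $k\ell-i$ unused ones, and $k(\ell-i)$ of these have a new first coordinate.

Take $z=0$ and extend both $c_0$ and $c$ by (1). The identity $c=f\circ c_0$ still holds. Suppose some $c^{(m)}$ contains a rainbow $F$. Projecting gives a map $\varphi:V(F)\to\mathbb Z_N$, which sends at most one vertex to $0$, such that the $h$ values
$$f\big(c_0(\varphi a,\varphi b)\big),\qquad ab\in E(F),$$
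are distinct.

For a fixed $\varphi$, this event has probability $0$ if two of the colors $c_0(\varphi a,\varphi b)$ agree, and probability $P$ otherwise. There are at most $N^v$ maps $\varphi$. So if $N^vP<1$, some $f$ works for all $m$ at once.

For $F=K_q$, take a union bound over the $q$-subsets of $\mathbb Z_N$ instead, and apply Lemma 4. ∎

*Proof of Theorem 2.* Put $h=\binom q2$. If $\ell<h$, any balanced $\ell$-coloring works, and we can blow up the difference coloring of $\mathbb Z_{2\ell+1}$. So assume $\ell\ge h$, and fix an integer $k>1/\varepsilon$. We have
$$\frac{k(\ell-i)}{k\ell-i}=1-\frac{(k-1)i}{k\ell-i}\le\exp\Big(-\Big(1-\frac1k\Big)\frac i\ell\Big).$$
Hence, for large $q$,
$$-\log P\ge\Big(1-\frac1k\Big)\frac{h(h-1)}{2\ell}\ge(1-o(1))\,\frac{1-1/k}{1-\varepsilon}\cdot2q\log q>2q\log q.$$
Also $N=O(q^3/\log q)$, so $\binom Nq\le(3N/q)^q\le q^{2q}$ for large $q$. Thus $\binom NqP<1$, and Proposition 9 applies. ∎

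*Proof of Theorem 3(a).* Let $F$ have at most $v$ vertices and $\ell\ge\ell_0:=v(\log v+3\log\log v)$ edges. We apply Proposition 9 with $h=\ell$ and $k=\lceil\log v\rceil+1$. Here
$$P\le\frac{\ell!}{\ell^\ell}\Big(1-\frac1k\Big)^{-\ell}.$$
Using $\log\ell!\le\ell\log\ell-\ell+1+\log\ell$ and $-\log(1-1/k)\le1/(k-1)$, we get
$$\log P\le-\ell+1+\log\ell+\frac{\ell}{\log v}.$$
Since $N\le3k\ell$, it follows that
$$\log(N^vP)\le g(\ell):=(v+1)\log(3k\ell)-\Big(1-\frac1{\log v}\Big)\ell.$$

For large $v$, the function $g$ is decreasing on $[\ell_0,\infty)$. Moreover $\log(3k\ell_0)=\log v+2\log\log v+O(1)$, so
$$g(\ell_0)=-v\log\log v+O(v)<0.$$
Hence $N^vP<1$, and $F$ is avoidable. ∎

## 5. Unavoidable graphs with $(1-o(1))\,v\log v$ edges

We build the graph from complete bipartite blocks that share one vertex, and embed the blocks one at a time. Whichever colors have been used so far, the remaining colors form a regular graph. The next lemma exploits this, with a sampling scheme of the kind used in dependent random choice [8].

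**Lemma 10.** *Let $\ell,s,d,m,b$ be positive integers with $s\le\ell$ and*
$$\ell\,(s/\ell)^d\ge(dm)^2.\tag{2}$$
*Let $n$ be sufficiently large in terms of these integers, and let $c$ be a balanced $\ell$-coloring of $K_n$. Let $R$ be a set of $s$ colors, $X$ a set of at most $b$ vertices, and $z\notin X$ a vertex. Then there is a rainbow $K_{d,m}$ that uses only colors of $R$, avoids $X$, and has $z$ in its part of size $d$.*

*Proof.* Write $n=\ell t+1$ and $p=s/\ell$. All $o(1)$ terms refer to $t\to\infty$. The edges with colors in $R$ form a $D$-regular graph $G$, where $D=st$.

Put $x_1=z$ and choose $y_1$ uniformly from $N_G(z)$. Then choose $x_2,\dots,x_d$ independently and uniformly from $N_G(y_1)$. Write $\mathbf x=(x_1,\dots,x_d)$, and let $Y(\mathbf x)$ be the common neighborhood in $G$ of its entries.

Every outcome $(\mathbf x,y_1)$ with $x_1=z$ and $y_1\in Y(\mathbf x)$ has probability $D^{-d}$. So $\mathbf x$ has probability $|Y(\mathbf x)|/D^d$, and given $\mathbf x$, the vertex $y_1$ is uniform in $Y(\mathbf x)$. In particular,
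$$\mathbb E\,\frac1{|Y(\mathbf x)|}\le\frac{n^{d-1}}{D^d}.\tag{3}$$

Now choose $y_2,\dots,y_m$ so that, given $\mathbf x$, the vertices $y_1,\dots,y_m$ are independent and uniform in $Y(\mathbf x)$. Each pair $(\mathbf x,y_j)$ has the same distribution as $(\mathbf x,y_1)$, and every $x_iy_j$ is an edge of $G$.

Fix $(i,j)\ne(i',j')$. We bound the probability that $c(x_i,y_j)=c(x_{i'},y_{j'})$.

*Case $j=j'$.* We may assume $i\ge2$. Given $y_j$ and $x_{i'}$, the vertex $x_i$ is uniform in $N_G(y_j)$, so $c(x_i,y_j)$ is uniform in $R$. The probability is $1/s\le1/(\ell p^d)$.

*Case $j\ne j'$.* Given $\mathbf x$ and $y_{j'}$, at most $t$ choices of $y_j$ produce the prescribed color at $x_i$. By (3), the probability is at most
$$\frac{t\,n^{d-1}}{(st)^d}=\frac{1+o(1)}{\ell p^d}.$$

By (2) and a union bound over the $\binom{dm}2$ pairs, some color repeats with probability at most $1/2+o(1)$. Each $y_j$, and each $x_i$ with $i\ge2$, lies in $X$ with probability at most $b/D=o(1)$.

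So in some outcome all $dm$ colors are distinct and $X$ is avoided. The $d+m$ vertices are then distinct: an equality $x_i=x_{i'}$ or $y_j=y_{j'}$ would repeat a color, and $x_i\ne y_j$ because they are adjacent in $G$. ∎

*Proof of Theorem 3(b).* We construct, for each large $\ell$, an unavoidable graph $F_\ell$ with $\ell$ edges and few vertices. Put
$$L=\log\ell,\qquad m=\lceil L^2\rceil,\qquad \Lambda=\log(\ell/m^4),\qquad\lambda(s)=\log(\ell/s).$$
For $m^4\le s\le\ell$, let $d(s)$ be the largest integer $d\in[1,m]$ with $d\lambda(s)\le\Lambda$. It exists because $\lambda(s)\le\Lambda$. Then
$$\ell\,(s/\ell)^{d(s)}\ge m^4\ge(d(s)\,m)^2.\tag{4}$$

*The graph.* Start with $s_0=\ell$. While $s_j\ge m^4$, set $d_j=d(s_j)$ and $s_{j+1}=s_j-md_j$. The process stops at an index $J$ with $0\le s_J<m^4$.

Take disjoint copies of $K_{d_j,m}$ for $0\le j<J$. In each, choose a vertex in the part of size $d_j$, and identify all the chosen vertices to form a root. Attach $s_J$ pendant edges to the root. The resulting graph $F_\ell$ is connected and bipartite, and has exactly $\ell$ edges.

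*It is unavoidable.* Take a balanced $\ell$-coloring of $K_n$ with $n$ large, and map the root to any vertex $z$. Embed the blocks in order. When we reach block $j$, exactly $s_j$ colors are unused, and at most $\ell$ vertices other than $z$ are occupied. By (4) and Lemma 10, the block has a rainbow embedding in the unused colors that meets the earlier blocks only at $z$.

After the last block, each of the $s_J$ remaining colors appears on $(n-1)/\ell>\ell$ edges at $z$. So we can add one pendant edge in each of these colors. This gives a rainbow $F_\ell$.

*The number of vertices.* For $0<s\le\ell$, define
$$\psi(s)=\frac{\lambda(s)}\Lambda+\frac{2\lambda(s)^2}{\Lambda^2}.$$
This function is nonnegative and decreasing. We claim that $1/d_j\le1/m+\psi(s_j)$. This is clear if $d_j=m$. Otherwise maximality gives $1/(d_j+1)<\lambda(s_j)/\Lambda$, and so
$$\frac1{d_j}\le\frac1{d_j+1}+\frac2{(d_j+1)^2}\le\psi(s_j).$$

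Since $md_j=s_j-s_{j+1}$, we obtain
$$m+d_j=(s_j-s_{j+1})\Big(\frac1{d_j}+\frac1m\Big)\le\int_{s_{j+1}}^{s_j}\Big(\frac2m+\psi(s)\Big)\,ds.$$
Now $\int_0^\ell\lambda(s)\,ds=\ell$ and $\int_0^\ell\lambda(s)^2\,ds=2\ell$. Summing over $j$, and adding the root and the pendant vertices, gives
$$|V(F_\ell)|\le m^4+\frac{2\ell}m+\frac\ell\Lambda+\frac{4\ell}{\Lambda^2}=\frac\ell\Lambda+O\Big(\frac\ell{L^2}\Big).$$
Since $\Lambda=L-8\log L+o(1)$, there is an absolute constant $C_0$ such that
$$|V(F_\ell)|\le\frac{\ell}{L-8\log L-C_0}.\tag{5}$$

Finally, given a large $v$, take $\ell=\lceil v(\log v-8\log\log v)\rceil$. Then $L=\log v+\log\log v+o(1)$, so the denominator in (5) equals $\log v-7\log\log v+O(1)$. Hence $|V(F_\ell)|\le v$. ∎

## 6. Concluding remark

Theorem 3 does not classify the graphs below the threshold. In particular, we do not decide whether $C_6$ and $2K_3$, two cases singled out by Erdős and Tuza [7], are avoidable.
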